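\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ext}{le}
\DeclareMathOperator{\LE}{\mathbf{LE}}

\begin{document}

\title{Small linear extension numbers from a single injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kravitz and Sah proved that, for an absolute constant $c>0$ and all large $n$,
every positive integer up to $\exp\left(c\frac{n}{\log n}\right)$ counts the
linear extensions of some $n$-element poset. We give a short, self-contained
proof, valid for every $c<\frac{1}{2}\log 2$. The estimates on partial quotients
used in earlier proofs are replaced by one injection, which sends individual
steps of the subtractive Euclidean algorithm to triples of integers with small
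product.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Background and main question}

Write $\ext(P)$ for the number of \textit{linear extensions} of a finite poset
$P$, that is, the number of ways to list its elements so that each one comes
before all larger ones. Which integers belong to the set
\[\LE(n)=\{\ext(P): |P|=n\}\,?\]

Tenner \cite{tenner} showed that $2\sqrt{m}$ elements suffice for a poset with
exactly $m$ linear extensions. Kravitz and Sah \cite[Theorem~1.1]{ks} proved
that $\LE(n)$ contains every positive integer up to $\exp(cn/\log n)$ when $n$
is large. They build posets from continued fractions, and then show that each
prime $p$ is the denominator of a reduced fraction whose partial quotients have
sum $O(\log p\log\log p)$. Chan and Pak \cite{cp} generalized the construction
and pointed out that the arithmetic bound goes back to Larcher \cite{larcher};
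see \cite{abh,ruk} for refinements of that bound.

A stronger conclusion is now available at a much higher cost. A preprint of
Shkredov \cite{shkredov} proves Zaremba's conjecture for prime denominators by
means of expansion in $\mathrm{SL}_2(\mathbb{Z}/p\mathbb{Z})$, and this extends
the range to $\exp(cn)$. Our question is how little is needed to prove the
theorem of Kravitz and Sah.

\subsection{Main results}

We prove their theorem in the following explicit form. Let
$H_k=1+\frac12+\cdots+\frac1k$, with $H_0=0$.

\begin{theorem}[Small linear extension numbers]\label{thm:small}
Let $n\ge 1$. Every positive integer $m\le 2^{n/(2H_n+2)}$ is the number of
linear extensions of an $n$-element poset of width at most $2$. In particular,
if $0<c<\frac12\log 2$ and $n$ is sufficiently large, then every positive
integer $m\le\exp\left(c\frac{n}{\log n}\right)$ lies in $\LE(n)$.
\end{theorem}

The \textit{subtractive Euclidean algorithm} starts from a pair $(x,y)$ of
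coprime positive integers and subtracts the smaller entry from the larger until
it reaches $(1,1)$. Let $\ell(x,y)$ be the number of steps that it takes. All of
the number theory in our proof is contained in one inequality.

\begin{theorem}\label{thm:steps}
Let $p$ be a prime and $k\ge 0$ an integer. If $\ell(a,p-a)\ge k$ for all
$1\le a\le p-1$, then
\[k\le 2H_k\log_2 p.\]
\end{theorem}

One cannot prove this by averaging $\ell(a,p-a)$ over $a$. Yao and Knuth
\cite{yk} showed that the mean has order $(\log p)^2$, which is too big; it is
inflated by a few values of $a$ with very large partial quotients. The
established remedy \cite{abh,ks} is to choose a threshold, estimate how many $a$
have a quotient above it, discard those $a$, and estimate the average of the
remaining quotients. In \cite{ks}, both estimates rest on a count of the
solutions of a bilinear equation, which uses continuants and treats two ranges
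of the variables separately.

Instead, we keep every $a$ and stop the algorithm after $k$ steps. This leaves
exactly $k(p-1)$ steps in total, and we inject the steps of each of the two
types into the set of triples $(j,u,y)$ of positive integers with $j\le k$ and
$juy<p$. No threshold, exceptional set, tail estimate, or division into ranges
is needed, and the proof invokes no outside results.

Several ingredients are borrowed. The posets, the reduction to primes, and the
plan of considering all $a$ together are those of \cite{ks}. Handling the posets
by a two-move induction, without the Stern--Brocot tree, follows the account in
\cite{cp}. The identity $xu+yv=p$ below is the one used by Heilbronn
\cite{heilbronn} and by Yao and Knuth \cite{yk}, and the link between large
quotients and small solutions of $y\equiv\pm ua \pmod p$ goes back to Korobov
(see \cite[Section~2]{shkredov}). The contribution of this paper is the stopping
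and labeling argument.

\subsection{Structure of the paper}

Section~\ref{sec:family} builds the posets. Section~\ref{sec:reduction} deduces
Theorem~\ref{thm:small} from Theorem~\ref{thm:steps}. Section~\ref{sec:bound}
proves Theorem~\ref{thm:steps} and, as a by-product, recovers Larcher's bound
for all denominators. Section~\ref{sec:conclusion} raises two questions.

\subsection{Conventions and notation}

We write $\log$ for the natural logarithm and $\phi$ for Euler's function. The
\textit{width} of a poset is the largest size of an antichain. The
\textit{direct sum} $P\oplus Q$ is formed by placing every element of $P$ below
every element of $Q$. Its linear extensions consist of one of $P$ followed by
one of $Q$, so $\ext(P\oplus Q)=\ext(P)\ext(Q)$. Its width is the larger of the
widths of $P$ and $Q$.

\section{A family of width-$2$ posets}\label{sec:family}

Each subtraction costs one element.

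\begin{lemma}[Kravitz--Sah]\label{lem:poset}
For coprime positive integers $x$ and $y$, there is a poset of width $2$ with
$\ell(x,y)+2$ elements and $x+y$ linear extensions.
\end{lemma}

\begin{proof}
We induct on $\ell(x,y)$, with two extra requirements. The poset is to be the
union of two chains whose bottom elements $L$ and $R$ are distinct and minimal.
Moreover, exactly $x$ linear extensions are to begin with $L$, and exactly $y$
with $R$. For $(1,1)$, take a $2$-element antichain.

Otherwise, assume by symmetry that $x>y$. Let $P$ be the poset for $(x-y,y)$, so
that $\ext(P)=x$. Add a new element $L'$ below every element of $P$ except $R$.
It extends the chain of $L$, and the minimal elements are now $L'$ and $R$. A
linear extension that begins with $L'$ continues with any linear extension of
$P$, so there are $x$ of these. One that begins with $R$ must have $L'$ in
second place. Deleting $L'$ matches these with the $y$ linear extensions of $P$
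that begin with $R$.
\end{proof}

\section{From subtractions to linear extension numbers}\label{sec:reduction}

\begin{proof}[Proof (Theorem~\ref{thm:steps} implies Theorem~\ref{thm:small})]
The hypothesis on $m$ says that
\begin{equation}\label{eq:hypothesis}
(2H_n+2)\log_2 m\le n.
\end{equation}
Let $p$ be a prime factor of $m$, and put $\ell_p=\min_{1\le a<p}\ell(a,p-a)$.
If $\ell_p\ge n$, then Theorem~\ref{thm:steps} with $k=n$ gives
$n\le 2H_n\log_2 p$, contrary to \eqref{eq:hypothesis}. So $\ell_p<n$, and
Theorem~\ref{thm:steps} with $k=\ell_p$ gives $\ell_p\le 2H_n\log_2 p$. By
Lemma~\ref{lem:poset}, there is a width-$2$ poset $P_p$ with
\[\ext(P_p)=p\qquad\text{and}\qquad |P_p|=\ell_p+2\le(2H_n+2)\log_2 p.\]

Now factor $m=p_1\cdots p_r$ into primes. The poset
$P_{p_1}\oplus\cdots\oplus P_{p_r}$, which is empty if $m=1$, has $m$ linear
extensions, width at most $2$, and at most $(2H_n+2)\log_2 m\le n$ elements. A
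direct sum with a chain brings its size to exactly $n$. The last assertion of
the theorem follows from $H_n\le 1+\log n$.
\end{proof}

\section{Bounding the number of subtractions}\label{sec:bound}

\subsection{The injection}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
For each $1\le a\le p-1$, perform the first $k$ steps of the algorithm on
$(x,y)=(a,p-a)$. Carry along a second pair, initially $(u,v)=(1,1)$, according
to the rules
\begin{align*}
\text{\textit{left step} (if $x>y$):}&\qquad
  (x,y;u,v)\mapsto(x-y,\,y;\,u,\,v+u),\\
\text{\textit{right step} (if $y>x$):}&\qquad
  (x,y;u,v)\mapsto(x,\,y-x;\,u+v,\,v).
\end{align*}
All four entries stay positive. The relations
\begin{equation}\label{eq:invariants}
xu+yv=p,\qquad x\equiv va \pmod p,\qquad y\equiv -ua\pmod p
\end{equation}
hold at the start and are preserved by both rules.

A \textit{left run} is a maximal block of consecutive left steps; $u$ and $y$
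are constant along it. Give the $j$-th step of a left run the label $(j,u,y)$.
Certainly $j\le k$. Each step of the run adds $u$ to $v$, so $v>ju$ after the
$j$-th step, and therefore
\[juy<yv<p.\]

Over all values of $a$, no two left steps receive the same label. Indeed,
$0<u<p$, so the congruence $y\equiv-ua\pmod p$ determines $a$. Next, $y$
determines the run, because any two left runs are separated by a right step,
which decreases $y$. Finally, $j$ determines the step within the run.

For given $j$ and $u$, there are at most $(p-1)/(ju)$ choices of $y$. Hence the
total number of left steps is at most
\[\sum_{j=1}^{k}\sum_{u=1}^{p-1}\frac{p-1}{ju}=(p-1)H_kH_{p-1}.\]
The labels $(j,v,x)$ give the same bound for the right steps. We performed
$k(p-1)$ steps in all, so $k\le 2H_kH_{p-1}$. Since $(1+1/i)^i\ge 2$, we have
$H_{p-1}\le\sum_{i=1}^{p-1}\log_2(1+1/i)=\log_2p$, and the theorem follows.
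\end{proof}

This completes the proof of Theorem~\ref{thm:small}. As an illustration, take
$p=7$ and $a=3$:
\[(3,4;1,1)\xrightarrow{\ \text{right}\ }(3,1;2,1)
\xrightarrow{\ \text{left}\ }(2,1;2,3)
\xrightarrow{\ \text{left}\ }(1,1;2,5).\]
The two left steps have labels $(1,2,1)$ and $(2,2,1)$. Either label returns
$a=3$ as the solution of $1\equiv-2a\pmod 7$.

\subsection{Composite denominators}

Although Theorem~\ref{thm:small} does not need it, the same count gives the full
arithmetic theorem of Larcher \cite{larcher} and of Kravitz and Sah
\cite[Theorem~1.2]{ks}.

\begin{proposition}
Each integer $m\ge 3$ is the denominator of a reduced fraction $a/m\in(0,1)$
whose partial quotients have sum
$O\left(\frac{m}{\phi(m)}\log m\log\log m\right)$.
\end{proposition}

\begin{proof}
The sum of the partial quotients is the number of subtractions that lead from
$(m,a)$ to a pair containing $0$, which is $\ell(a,m-a)+2$. Let $k$ be the
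minimum of $\ell(a,m-a)$ over the $\phi(m)$ admissible values of $a$. Repeat the
preceding proof for these $a$, with $m$ in place of $p$.

Fix $j$ and $u$, and let $g=\gcd(u,m)$. The congruence $y\equiv-ua\pmod m$ now
has $g$ solutions $a$ when $g\mid y$ and none otherwise. So there are still at
most $g\cdot\frac{m-1}{gju}=\frac{m-1}{ju}$ left steps with these values of $j$
and $u$, and likewise for right steps. Summing gives
\begin{equation}\label{eq:composite}
k\le 2\,\frac{m}{\phi(m)}\,H_k\log_2 m.
\end{equation}
If $m$ has $r$ distinct prime factors, then
$\frac{m}{\phi(m)}\le\prod_{i=1}^{r}\frac{i+1}{i}=r+1\le 1+\log_2m$. As $k<m$,
inequality \eqref{eq:composite} first yields $k=O((\log m)^3)$. Thus
$H_k=O(\log\log m)$, and a second use of \eqref{eq:composite} finishes the
proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The factor $\log n$ in Theorem~\ref{thm:small} comes entirely from the sum over
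$j$, the position of a step within its run. This loss is real for a typical
numerator: the partial quotients of most fractions $a/p$ have sum of order
$\log p\log\log p$ \cite[Theorem~1]{abh}. Shkredov's theorem avoids it by
finding atypical numerators, but posets beyond those of
Section~\ref{sec:family} might offer an easier way.

\begin{question}
Is there a comparably short proof that $\LE(n)$ contains every positive integer
up to $\exp(cn)$ for some $c>0$?
\end{question}

A poset of width $w$ on $n$ elements has at most $w^n$ linear extensions, so
going further would require unbounded width.

\begin{question}
Is it true for every constant $C$ that $\LE(n)$ contains every positive integer
up to $\exp(Cn)$ once $n$ is large enough?
\end{question}

\begin{thebibliography}{9}

\bibitem{abh}
C.~Aistleitner, B.~Borda, and M.~Hauke.
On the distribution of partial quotients of reduced fractions with fixed
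denominator. arXiv:2210.14095, 2022.

\bibitem{cp}
S.~H. Chan and I.~Pak.
Linear extensions and continued fractions. arXiv:2401.09723, 2024.

\bibitem{heilbronn}
H.~Heilbronn.
On the average length of a class of finite continued fractions.
In \emph{Number Theory and Analysis (Papers in Honor of Edmund Landau)}, pages
87--96. Plenum, New York, 1969.

\bibitem{ks}
N.~Kravitz and A.~Sah.
Linear extension numbers of $n$-element posets.
\emph{Order}, 38:49--66, 2021. arXiv:1906.06036.

\bibitem{larcher}
G.~Larcher.
On the distribution of sequences connected with good lattice points.
\emph{Monatsh. Math.}, 101:135--150, 1986.

\bibitem{ruk}
M.~G. Rukavishnikova.
The law of large numbers for the sum of the partial quotients of a rational
number with fixed denominator.
\emph{Math. Notes}, 90:418--430, 2011.

\bibitem{shkredov}
I.~D. Shkredov.
On some results of Korobov and Larcher and Zaremba's conjecture.
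arXiv:2603.14116, 2026.

\bibitem{tenner}
B.~E. Tenner.
Optimizing linear extensions. arXiv:0905.1688, 2009.

\bibitem{yk}
A.~C. Yao and D.~E. Knuth.
Analysis of the subtractive algorithm for greatest common divisors.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 72:4720--4722, 1975.

\end{thebibliography}

\end{document}
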